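\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\newcommand{\s}{\sigma}
\renewcommand{\L}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bc}{\mathbf c}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\GA}{\mathfrak A}
\newcommand{\plainC}[1]{\mathsf{C}^{#1}}
\newcommand{\plainL}[1]{\mathsf{L}^{#1}}

\DeclareMathOperator{\tr}{tr}
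\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Szeg\H o formula]
{A short proof of the Szeg\H o formula for truncated Wiener-Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of A.~V.~Sobolev's trace asymptotics
for non-smooth functions of multi-dimensional truncated Wiener-Hopf operators
with smooth symbols. One resolvent estimate controls both the trace and the
asymptotic coefficient. The proof applies to Lipschitz regions with no further
smoothness, and it shows that the coefficient, previously defined as a principal
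value, is an absolutely convergent integral.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded real-valued symbol $a=a(\bxi)$, $\bxi\in\R^d$, and a number
$\a>0$, let $\op_\a(a)=a(-i\a^{-1}\nabla)$ be the Fourier multiplier on
$\plainL2(\R^d)$.\footnote{This is the operator used in \cite{S}. The factor
$(2\pi)^{d/2}$ in the integral formula for it there should read $(2\pi)^d$.}
Cutting it off by the indicator $\chi_\L$ of a region $\L\subset\R^d$ produces the
truncated Wiener-Hopf operator
\[
W_\a(a;\L)=\chi_\L\op_\a(a)\chi_\L .
\]
Truncation does not commute with taking a function $f$ of the operator, and the
discrepancy is
\begin{equation}\label{D:eq}
D_\a(a,\L;f)=\chi_\L f\bigl(W_\a(a;\L)\bigr)\chi_\L-W_\a(f\circ a;\L).
\end{equation}
For smooth decaying symbols the Szeg\H o formula states that
\begin{equation}\label{szego:eq}
\tr D_\a(a,\L;f)=\a^{d-1}\bigl(\CB_d(a,\p\L;f)+o(1)\bigr),\quad \a\to\infty,
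\end{equation}
where $\CB_d$ is the integral over $\p\L$ given in \eqref{B:eq}.

Formulas of this kind go back to G.~Szeg\H o \cite{Szego}, M.~Kac \cite{Kac} and
H.~Widom \cite{W60}. For smooth $f$ and smooth bounded $\L$ a complete expansion is
available, see \cite{W85}. Motivated by the entanglement entropy of free fermions,
A.~V.~Sobolev \cite[Theorem 2.3]{S} proved \eqref{szego:eq} for piece-wise
$\plainC1$-regions and for functions $f$ with finitely many singularities of the
type $|t|^\g$, $\g>0$. We know of no other proof of his theorem. It rests on three
earlier results:
\begin{itemize}
\item[--] Widom's one-dimensional trace formula \cite{W82};
\item[--] a trace norm bound for \eqref{D:eq} from \cite{LSS}, which combines
Schatten quasi-norm estimates for pseudo-differential operators \cite{S14} with
the abstract bounds of \cite{S17};
\item[--] the existence of $\CB_d$ as a principal value and a bound for it, to which
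the paper \cite{S16} is devoted.
\end{itemize}
Given these, \cite{S} localizes the operator by a Whitney partition of unity,
compares it with half-space operators, proves that the half-space coefficient is
continuous in the normal, takes a double limit, and treats the non-smooth part of
$\p\L$ separately.

The proof below quotes none of these results and does not localize the operator.
Let $r_z(s)=(s-z)^{-1}$. We show that, for a suitable $\s<\min\{\g,1\}$,
\begin{equation}\label{idea:eq}
\a^{1-d}\|D_\a(a,\L;r_z)\|_1\lesssim|\im z|^{-1-\s},\qquad
|\CB_d(a,\p\L;r_z)|\lesssim|\im z|^{-1-\s},\qquad\a\ge1.
\end{equation}
For polynomials the trace is an explicit integral whose limit is found directly.
Cauchy's formula carries this limit over to $r_z$. Finally $f$ is a superposition
of the functions $r_z$, and \eqref{szego:eq} follows from \eqref{idea:eq} by
dominated convergence.

Some comments on the argument and its sources are in order.
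\begin{enumerate}
\item
The step which appears to be new is Lemma \ref{coeff:lem}: the operator estimate
behind the first bound in \eqref{idea:eq}, applied to a cube, implies the second
bound. This takes the place of \cite{S16}, and gives absolute convergence of the
coefficient.
\item
The treatment of polynomials is the method of Kac \cite{Kac} and Widom \cite{W60}.
It uses the combinatorial identity of Kac and G.~Hunt, with F.~Dyson's proof, see
\cite{Kac}. The volume asymptotics in Lemma \ref{vol:lem} are known too: see
\cite{W60}, \cite{Roc} for smooth sets and \cite{KR} for sets of finite perimeter.
\item
Lemma \ref{res:lem} is an elementary version of a resolvent estimate in \cite{S17},
and the form of the Helffer-Sj\"ostrand formula \cite{HS} used in
Sect.~\ref{proof:sect} comes from the same paper. For $d=1$ and smooth $f$ a
reduction to resolvents is also made in \cite{LSS}.
\item
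In place of \cite{S14} we use the wave packet expansion of \cite{DGM}. Wave packets
were applied to the related problem with a discontinuous symbol in \cite{IM}; see
\cite{KL} for recent progress on that problem.
\end{enumerate}
Everything borrowed is proved here in the form needed. The prerequisites are basic
Fourier analysis and operator theory, Rademacher's theorem, and the Cauchy-Pompeiu
formula.

The theorem is stated in Sect.~\ref{main:sect}. Sect.~\ref{est:sect} contains the
resolvent estimate, and Sect.~\ref{coeff:sect} deals with the coefficient.
Polynomials are treated in Sect.~\ref{poly:sect}, and the proof is completed in
Sect.~\ref{proof:sect}.

We write $X\lesssim Y$ for $X\le CY$; the dependence of $C$ on the parameters is
specified in Subsect.~\ref{conv:subsect}. The trace norm and the Hilbert-Schmidt
norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. We also put
\[
\lu\bx\ru=\sqrt{1+|\bx|^2},\qquad g_p(s)=s^p,\qquad
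\check b(\bx)=b^\vee(\bx)=\frac1{(2\pi)^d}\int e^{i\bx\cdot\bxi}b(\bxi)\,d\bxi .
\]

\section{Main result}\label{main:sect}

\subsection{The regions}
We call an open set $\L\subset\R^d$ a Lipschitz region if every point of $\p\L$ has a
neighbourhood in which, for some Cartesian coordinates $\bx=(\hat\bx,x_d)$ and some
Lipschitz function $\Phi$ on $\R^{d-1}$, the set $\L$ is given by the inequality
$x_d>\Phi(\hat\bx)$. The inward unit normal $\bn_\bx$ then exists almost everywhere
with respect to the surface measure $dS_\bx$.

\begin{cond}\label{domain:cond}
$\L$ is a Lipschitz region in $\R^d$, $d\ge2$, and one of the sets $\L$,
$\R^d\setminus\L$ is bounded.
\end{cond}

Under this condition $\p\L$ is a finite union of bounded pieces of Lipschitz graphs.
Hence for every $\a>0$,
\begin{equation}\label{cover:eq}
\p(\a\L)\ \text{ can be covered by }\ O\bigl(\lu\a\ru^{d-1}\bigr)\
\text{ balls of radius }1 .
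\end{equation}

\subsection{The main result}
The symbol $a\in\plainC\infty(\R^d)$ is real-valued and obeys
\begin{equation}\label{a:eq}
|\nabla^m a(\bxi)|\le C_m\lu\bxi\ru^{-\b},\quad m=0,1,2,\dots.
\end{equation}
For a function $g:\R\to\mathbb C$, numbers $s_1,s_2\in\R$ and a unit vector $\be$, set
\begin{align}
U(s_1,s_2;g)&=\int_0^1
\frac{g\bigl((1-t)s_1+ts_2\bigr)-(1-t)g(s_1)-tg(s_2)}{t(1-t)}\,dt,\label{U:eq}\\
\CA_d(a,\be;g)&=\frac1{8\pi^2}\int_{\R^d}\int_\R
\frac{U\bigl(a(\bxi),a(\bxi+t\be);g\bigr)}{t^2}\,dt\,d\bxi,\label{A:eq}\\
\CB_d(a,\p\L;g)&=\frac1{(2\pi)^{d-1}}\int_{\p\L}\CA_d(a,\bn_\bx;g)\,dS_\bx.
\label{B:eq}
\end{align}
Since $\CA_d$ is even in $\be$, the orientation of the normal does not matter.

\begin{thm}\label{main:thm}
Let $\L$ satisfy Condition \ref{domain:cond}, let $X\subset\R$ be finite, and let
$\g>0$. Let $f:\R\to\mathbb C$ belong to $\plainC2(\R\setminus X)$, and assume that
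near every $x_0\in X$,
\begin{equation}\label{f:eq}
|f^{(k)}(x)|\lesssim|x-x_0|^{\g-k},\quad k=0,1,2,
\end{equation}
so that in particular $f(x_0)=0$. Let $a$ be a real-valued symbol satisfying
\eqref{a:eq} with $\b>d\varkappa^{-1}$, where $\varkappa=\min\{\g,1\}$.

Then the integral \eqref{A:eq} with $g=f$ converges absolutely and is bounded in
$\be$, the operator $D_\a(a,\L;f)$ is trace class for all $\a>0$, and
\begin{equation}\label{main:eq}
\lim_{\a\to\infty}\a^{1-d}\tr D_\a(a,\L;f)=\CB_d(a,\p\L;f).
\end{equation}
The convergence is uniform over all real-valued symbols satisfying \eqref{a:eq} with
given $\b$ and $C_m$.
\end{thm}

This contains \cite[Theorem 2.3]{S}, where $\L$ is in addition piece-wise
$\plainC1$, and \eqref{A:eq} is understood as the limit of the integrals over
$|t|>\eps$ as $\eps\downarrow0$.

\subsection{Conventions}\label{conv:subsect}
From now on $\b$ and $C_m>0$ are fixed, and $a$ belongs to the class $\GA$ of all
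real-valued symbols satisfying \eqref{a:eq}. We also fix $\s$ such that
\[
d\b^{-1}<\s<\varkappa,
\]
and we exclude the trivial case $\p\L=\varnothing$. Denote
\[
A=\op_1(a),\quad P=\chi_{\a\L},\quad Q=I-P,\quad W=PAP .
\]
A dilation shows that $D_\a(a,\L;g)$ is unitarily equivalent to
\[
D_\a(g)=Pg(W)P-Pg(A)P,
\]
and we work with the latter operator. The interval $J=[-C_0,C_0]$ contains the range
of $a$ and the spectra of $A$ and $W$, so only the values of $g$ on $J$ matter.
For $z\in\mathbb C\setminus J$ put
\[
r_z(s)=(s-z)^{-1},\qquad \d(z)=\dist(z,J).
\]
Implicit constants may depend on $d,\b,C_m,\s,\L$, on the test function, and on
exponents $m$. They never depend on $\a$, $a\in\GA$, $z$ or $\be$.

\section{Estimates for Wiener-Hopf operators}\label{est:sect}

\begin{lem}\label{rank:lem}
For every $\a>0$ there are operators $K_j$ of rank at most one such that
\[
PAQ=\sum_jK_j,\qquad \sum_j\|K_j\|^\s\lesssim\lu\a\ru^{d-1}.
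\]
In particular, as $\s<1$, the series for $PAQ$ converges in the trace norm.
\end{lem}

\begin{proof}
Take a real $\psi\in\plainC\infty_0((-1,1)^d)$ whose translates
$\psi_\bk=\psi(\,\cdot-\bk)$, $\bk\in\Z^d$, satisfy $\sum_\bk\psi_\bk^2=1$. Put
$u_\bk=(a\psi_\bk)^\vee$ and $v_\bk=\check\psi_\bk$. Integration by parts gives, for
every $m$ and uniformly in $\bk$,
\begin{equation}\label{packet:eq}
|u_\bk(\bx)|\lesssim\lu\bk\ru^{-\b}\lu\bx\ru^{-m},\qquad
|v_\bk(\bx)|\lesssim\lu\bx\ru^{-m}.
\end{equation}
On the cube $\bk+(-\pi,\pi)^d$ the functions $e^{i\bx\cdot\bxi}a\psi_\bk$ and
$e^{i\by\cdot\bxi}\psi_\bk$ have Fourier coefficients $u_\bk(\bx-\bl)$ and
$v_\bk(\by-\bl)$, $\bl\in\Z^d$. Applying Parseval's identity and summing over $\bk$,
we find that the kernel of $A$ is
\[
\check a(\bx-\by)=\sum_{\bk,\bl}u_\bk(\bx-\bl)\overline{v_\bk(\by-\bl)} .
\]
Multiplying by $\chi_{\a\L}(\bx)(1-\chi_{\a\L}(\by))$, we write the kernel of $PAQ$ as
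the sum of the kernels of operators $K_{\bk\bl}$ of rank at most one, with
\[
\|K_{\bk\bl}\|=\|Pu_\bk(\,\cdot-\bl)\|_{\plainL2}\,\|Qv_\bk(\,\cdot-\bl)\|_{\plainL2}.
\]
Let $\rho_\bl=\dist(\bl,\p(\a\L))$. One of the functions $\chi_{\a\L}$,
$1-\chi_{\a\L}$ vanishes on the ball $|\bx-\bl|<\rho_\bl$. Hence \eqref{packet:eq},
with $m$ large, yields
\[
\|K_{\bk\bl}\|^\s\lesssim\lu\bk\ru^{-\b\s}\lu\rho_\bl\ru^{-d-1}
\lesssim\lu\bk\ru^{-\b\s}\sum_\bc\lu\bl-\bc\ru^{-d-1}.
\]
Here $\bc$ runs over the centres of the balls in \eqref{cover:eq}, one of which
satisfies $|\bl-\bc|\le\rho_\bl+1$. It remains to sum over $\bk$ and $\bl$, using
$\b\s>d$.
\end{proof}

\begin{lem}\label{res:lem}
For every $\a>0$ the operator $D_\a(r_z)$ is trace class and depends on
$z\in\mathbb C\setminus J$ continuously in the trace norm. Moreover,
\begin{align}
\|D_\a(r_z)\|_1&\lesssim\lu\a\ru^{d-1}\d(z)^{-1-\s},\label{res1:eq}\\
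\|Pr_z(A)Q\|_2^2&\lesssim\lu\a\ru^{d-1}\d(z)^{-2-\s}.\label{res2:eq}
\end{align}
\end{lem}

\begin{proof}
Write $\d=\d(z)$. Since $PA-WP=PAQ$, we have
\[
G:=r_z(W)P-Pr_z(A)=r_z(W)\,PAQ\,r_z(A).
\]
The first expression shows that $\|G\|\le2\d^{-1}$. The second shows that $G$ is trace
class and continuous in $z$ in the trace norm.

Let $N=\sum_j\|K_j\|^\s$, with $K_j$ as in Lemma \ref{rank:lem}. Split $PAQ=K'+K''$,
where $K'$ collects the terms with $\|K_j\|>\d$. Then $\rank K'\le N\d^{-\s}$ and
$\|K''\|_1\le N\d^{1-\s}$. If $\Pi$ is the orthogonal projection onto the range of
$r_z(W)K'$, then
\begin{align*}
\|G\|_1&\le\|\Pi G\|_1+\|(I-\Pi)r_z(W)K''r_z(A)\|_1\\
&\le2\d^{-1}\rank K'+\d^{-2}\|K''\|_1\le3N\d^{-1-\s}.
\end{align*}
As $W$ commutes with $P$, we have $D_\a(r_z)=GP$, which gives \eqref{res1:eq}. Also
$Pr_z(A)Q=-GQ$ and $\|G\|_2^2\le\|G\|\,\|G\|_1$, which gives \eqref{res2:eq}.
\end{proof}

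\section{Asymptotic coefficient $\CB_d$}\label{coeff:sect}

\subsection{Elementary formulas}
The substitution $s=(1-t)s_1+ts_2$ turns \eqref{U:eq} into
\begin{equation}\label{U1:eq}
U(s_1,s_2;g)=\int_{s_1}^{s_2}
\biggl[\frac{g(s)-g(s_1)}{s-s_1}-\frac{g(s)-g(s_2)}{s-s_2}\biggr]ds,
\end{equation}
cf. \cite[Sect.~2]{S16}. The quotient $(g(s)-g(s_j))/(s-s_j)$ equals
$\sum_{k=1}^ps^{k-1}s_j^{p-k}$ for $g=g_p$, and $-r_z(s)r_z(s_j)$ for $g=r_z$.
Therefore, for $s_1,s_2\in J$,
\begin{align}
U(s_1,s_2;g_p)&=-\sum_{k=1}^{p-1}\frac1k\,(s_2^k-s_1^k)(s_2^{p-k}-s_1^{p-k}),
\label{Up:eq}\\
U(s_1,s_2;r_z)&=\bigl(r_z(s_2)-r_z(s_1)\bigr)\int_{s_1}^{s_2}r_z(s)\,ds .
\label{Ur:eq}
\end{align}
Both formulas lead to the form
\[
[b,c]_\be=\int_{\R^d}\int_\R
\bigl(b(\bxi+t\be)-b(\bxi)\bigr)\overline{\bigl(c(\bxi+t\be)-c(\bxi)\bigr)}\,
\frac{dt\,d\bxi}{t^2}.
\]
By Plancherel's theorem and the identity
$\int_\R|e^{it\theta}-1|^2t^{-2}dt=2\pi|\theta|$,
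\begin{equation}\label{planch:eq}
[b,c]_\be=(2\pi)^{d+1}\int|\bw\cdot\be|\,\check b(\bw)\overline{\check c(\bw)}\,d\bw .
\end{equation}
This holds for $b=c\in\plainL2(\R^d)$, with both sides possibly infinite, and hence
for all $b,c\in\plainL2(\R^d)$ with finite $[b,b]_\be$ and $[c,c]_\be$.

\subsection{Polynomials}
Fix $p\ge2$. On the subspace $\by_1+\dots+\by_p=\mathbf0$ of $(\R^d)^p$ define a
complex measure and the partial sums
\begin{equation}\label{nu:eq}
d\nu=\check a(\by_1)\cdots\check a(\by_p)\,d\by_1\cdots d\by_{p-1},\qquad
\bw_0=\mathbf0,\quad\bw_j=\by_1+\dots+\by_j .
\end{equation}
By \eqref{a:eq}, $|\check a(\by)|\lesssim\lu\by\ru^{-m}$ for every $m$, so all moments
of $|\nu|$ are finite. Permutations of $\by_1,\dots,\by_p$ act on this subspace with
determinant $\pm1$, so they preserve $\nu$.

\begin{lem}\label{kac:lem}
For every unit vector $\be$,
\[
\CA_d(a,\be;g_p)=-(2\pi)^{d-1}\int\max_{0\le j\le p-1}(\bw_j\cdot\be)\,d\nu .
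\]
\end{lem}

\begin{proof}
Put $\theta_j=\by_j\cdot\be$, $\Theta_j=\bw_j\cdot\be$ and
$M_k=\max_{0\le j\le k}\Theta_j$. Let $1\le k\le p-1$. Where $\Theta_k\le0$ we have
$M_k=M_{k-1}$. Where $\Theta_k>0$ we have
\[
M_k=\theta_1+\max\{0,\ \theta_2,\ \theta_2+\theta_3,\ \dots,\
\theta_2+\dots+\theta_k\}.
\]
A cyclic permutation of $\by_1,\dots,\by_k$ preserves $\Theta_k$ and turns the last
maximum into $M_{k-1}$. Thus, by the symmetry of $\nu$,
\[
\int(M_k-M_{k-1})\,d\nu=\int_{\Theta_k>0}\theta_1\,d\nu
=\frac1k\int_{\Theta_k>0}\Theta_k\,d\nu=\frac1{2k}\int|\Theta_k|\,d\nu .
\]
The last equality uses $\int\Theta_k\,d\nu=0$, which holds because the $p$ numbers
$\int\theta_j\,d\nu$ are equal and add up to zero. The $k$-fold convolution of
$\check a$ is $(a^k)^\vee$, and $a$ is real, so by \eqref{planch:eq},
\[
\int|\Theta_k|\,d\nu=\int|\bw\cdot\be|\,(a^k)^\vee(\bw)\,(a^{p-k})^\vee(-\bw)\,d\bw
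=\frac{[a^k,a^{p-k}]_\be}{(2\pi)^{d+1}} .
\]
Summing over $k$ and using \eqref{Up:eq}, we obtain
\[
\int M_{p-1}\,d\nu=\frac1{2(2\pi)^{d+1}}\sum_{k=1}^{p-1}\frac{[a^k,a^{p-k}]_\be}k
=-\frac{\CA_d(a,\be;g_p)}{(2\pi)^{d-1}} .\qedhere
\]
\end{proof}

\subsection{Resolvents}
The next bound involves no operators, but we read it off from \eqref{res2:eq}.

\begin{lem}\label{coeff:lem}
For all $z\in\mathbb C\setminus J$ and all unit vectors $\be$,
\begin{equation}\label{coeff:eq}
\int_{\R^d}\int_\R\frac{\bigl|U\bigl(a(\bxi),a(\bxi+t\be);r_z\bigr)\bigr|}{t^2}\,
dt\,d\bxi\lesssim\d(z)^{-1-\s}.
\end{equation}
\end{lem}

\begin{proof}
Let $b_z=r_z\circ a-r_z(0)$. Then $|b_z|\le\d(z)^{-2}|a|$, so
$b_z\in\plainL1\cap\plainL2$. Take the cube $\L=(0,1)^d$ and $\a\ge1$. Since $PQ=0$,
we have $Pr_z(A)Q=P\op_1(b_z)Q$, and hence
\begin{align*}
\|Pr_z(A)Q\|_2^2
&=\int|\check b_z(\bw)|^2\meas\{\bx\in(0,\a)^d:\bx-\bw\notin(0,\a)^d\}\,d\bw\\
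&\ge\a^{d-1}\int|\check b_z(\bw)|^2\min\{\a,\ d^{-1/2}|\bw|\}\,d\bw .
\end{align*}
Compare this with \eqref{res2:eq} and let $\a\to\infty$. By monotone convergence and
\eqref{planch:eq},
\begin{equation}\label{half:eq}
[b_z,b_z]_\be\lesssim\d(z)^{-2-\s}.
\end{equation}

By complex conjugation we may assume that $\im z\ge0$. Then
$\d(z+i\tau)\ge\max\{\d(z),\tau\}$ for $\tau\ge0$. The integral in \eqref{Ur:eq} tends
to zero as $z\to\infty$, and its $z$-derivative is $r_z(s_1)-r_z(s_2)$. Consequently,
\[
|U(s_1,s_2;r_z)|\le|r_z(s_2)-r_z(s_1)|
\int_0^\infty|r_{z+i\tau}(s_2)-r_{z+i\tau}(s_1)|\,d\tau .
\]
By the Cauchy-Schwarz inequality and \eqref{half:eq}, the left-hand side of
\eqref{coeff:eq} is at most
\begin{align*}
\int_0^\infty[b_z,b_z]_\be^{1/2}\,[b_{z+i\tau},b_{z+i\tau}]_\be^{1/2}\,d\tau
&\lesssim\d(z)^{-1-\s/2}\int_0^\infty\max\{\d(z),\tau\}^{-1-\s/2}\,d\tau\\
&\lesssim\d(z)^{-1-\s}.\qedhere
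\end{align*}
\end{proof}

\section{Asymptotics for polynomials}\label{poly:sect}

For vectors $\bw_0=\mathbf0,\bw_1,\dots,\bw_{p-1}\in\R^d$ let
\[
V_\a=\meas\{\bx\in\a\L:\ \bx-\bw_j\notin\a\L\ \text{for some }j\}.
\]
Every point of this set lies within distance $\max_j|\bw_j|$ of $\p(\a\L)$, so by
\eqref{cover:eq},
\begin{equation}\label{vol:eq}
V_\a\lesssim\lu\a\ru^{d-1}\bigl(1+\max_j|\bw_j|\bigr)^d,
\end{equation}
uniformly in the vectors $\bw_j$.

\begin{lem}\label{vol:lem}
For fixed vectors $\bw_j$,
\[
\lim_{\a\to\infty}\a^{1-d}V_\a=V:=\int_{\p\L}\max_{0\le j\le p-1}
(\bw_j\cdot\bn_\bx)\,dS_\bx .
\]
\end{lem}

\begin{proof}
Let $\eps=\a^{-1}$ and
$E_\eps=\{\bx\in\L:\bx-\eps\bw_j\notin\L\text{ for some }j\}$, so that
$\a^{1-d}V_\a=\eps^{-1}\meas E_\eps$. The set $E_\eps$ lies within distance $O(\eps)$
of the compact set $\p\L$. By a finite partition of unity near $\p\L$, it suffices to
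find the limit of $\eps^{-1}\int_{E_\eps}\varphi\,d\bx$, where $\varphi$ is continuous
and compactly supported in an open set in which $\L$ is given by $x_d>\Phi(\hat\bx)$.

Write $\bw_j=(\hat\bw_j,w_{j,d})$. For small $\eps$, a point $\bx\in\supp\varphi$ belongs
to $E_\eps$ exactly when
\[
0<x_d-\Phi(\hat\bx)\le\eps H_\eps(\hat\bx),\qquad
H_\eps(\hat\bx)=\max_j\Bigl(w_{j,d}+
\frac{\Phi(\hat\bx-\eps\hat\bw_j)-\Phi(\hat\bx)}\eps\Bigr).
\]
The functions $H_\eps\ge0$ are uniformly bounded. By Rademacher's theorem they converge
almost everywhere to $H_0=\max_j\bw_j\cdot(-\nabla\Phi,1)$. By dominated convergence,
\[
\frac1\eps\int_{E_\eps}\varphi\,d\bx
=\int\!\!\int_0^{H_\eps(\hat\bx)}\varphi\bigl(\hat\bx,\Phi(\hat\bx)+\eps\tau\bigr)\,
d\tau\,d\hat\bx
\ \to\ \int\varphi\bigl(\hat\bx,\Phi(\hat\bx)\bigr)H_0(\hat\bx)\,d\hat\bx .
\]
Since $\bn_\bx\,dS_\bx=(-\nabla\Phi,1)\,d\hat\bx$, the limit equals
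$\int_{\p\L}\varphi\max_j(\bw_j\cdot\bn_\bx)\,dS_\bx$.
\end{proof}

Denote the error in the Szeg\H o formula by
\[
\CE_\a(a;g)=\a^{1-d}\tr D_\a(g)-\CB_d(a,\p\L;g).
\]
It is linear in $g$.

\begin{lem}\label{poly:lem}
If $g$ is a polynomial, then $D_\a(g)$ is trace class, and $\CE_\a(a;g)\to0$ as
$\a\to\infty$, uniformly in $a\in\GA$.
\end{lem}

\begin{proof}
Both $D_\a(g_p)$ and $U(s_1,s_2;g_p)$ vanish for $p=0,1$. For $p\ge2$ we have the
telescoping sum
\[
-D_\a(g_p)=PA^pP-(PA)^pP=\sum_{j=1}^{p-1}\bigl((PA)^jQ\bigr)\bigl(QA^{p-j}P\bigr).
\]
By Lemma \ref{rank:lem}, applied to $a$ and to $a^{p-j}$, both factors in each term are
Hilbert-Schmidt. Hence the $j$-th term is trace class, and its trace is obtained by
integrating the product of the kernels. That is, it is the integral of
\[
\check a(\bx_0-\bx_1)\,\check a(\bx_1-\bx_2)\cdots\check a(\bx_{p-1}-\bx_0)
\]
over the set where $\bx_0,\dots,\bx_{j-1}\in\a\L$ and $\bx_j\notin\a\L$. These $p-1$
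sets partition the set where $\bx_0\in\a\L$ and some $\bx_j\notin\a\L$. Substituting
$\bx_j=\bx_0-\bw_j$ and integrating in $\bx_0$, we get, in the notation \eqref{nu:eq},
\[
\tr D_\a(g_p)=-\int V_\a\,d\nu .
\]
All the integrals converge absolutely by \eqref{vol:eq}. On the other hand,
$\CB_d(a,\p\L;g_p)=-\int V\,d\nu$ by Lemma \ref{kac:lem}. Therefore
\[
|\CE_\a(a;g_p)|\lesssim\int|\a^{1-d}V_\a-V|\,
\prod_{j=1}^{p-1}\lu\by_j\ru^{-2d-1}\,d\by_1\cdots d\by_{p-1}.
\]
The right-hand side does not contain $a$. By \eqref{vol:eq},
$\a^{1-d}V_\a\lesssim\prod_{j=1}^{p-1}\lu\by_j\ru^d$ for $\a\ge1$, so it tends to zero by
Lemma \ref{vol:lem} and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main:thm}}\label{proof:sect}

\underline{Step 1. Superpositions of resolvents.}
Suppose that for a finite complex Borel measure $\mu$ on $\mathbb C\setminus J$,
\begin{equation}\label{mu:eq}
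g(s)=\int r_z(s)\,d\mu(z)\ \text{ for all } s\in J,\qquad
\|\mu\|_\s:=\int\d(z)^{-1-\s}\,d|\mu|(z)<\infty .
\end{equation}
Then $\d(z)^{-1}$ is $|\mu|$-integrable too, and the spectral theorem gives
$D_\a(g)=\int D_\a(r_z)\,d\mu(z)$. By Lemma \ref{res:lem} this integral converges in the
trace norm, so $D_\a(g)$ is trace class.

For $r_z$, the modulus of the integrand in \eqref{U1:eq} is
\[
|r_z(s_2)-r_z(s_1)|\,|r_z(s)|\le2\,\d(z)^{-1-\s}\,|s-\re z|^{\s-1}.
\]
The integral of the last factor over $J$ is bounded uniformly in $z$. Thus
$U(s_1,s_2;g)=\int U(s_1,s_2;r_z)\,d\mu(z)$ for $s_1,s_2\in J$, by Fubini's theorem.
Lemma \ref{coeff:lem} now shows that the integral \eqref{A:eq} converges absolutely, that
$|\CA_d(a,\be;g)|\lesssim\|\mu\|_\s$, and that the integration in $\mu$ commutes with
those in \eqref{A:eq} and \eqref{B:eq}. Together with \eqref{res1:eq} this gives
\begin{equation}\label{err:eq}
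\CE_\a(a;g)=\int\CE_\a(a;r_z)\,d\mu(z),\qquad
|\CE_\a(a;r_z)|\lesssim\d(z)^{-1-\s},\qquad\a\ge1 .
\end{equation}

\underline{Step 2. A single resolvent.}
We claim that for every non-real $z$,
\begin{equation}\label{single:eq}
\lim_{\a\to\infty}\ \sup_{a\in\GA}|\CE_\a(a;r_z)|=0 .
\end{equation}
Since $J$ is compact and convex, there is a circle $\Gamma$ with $J$ strictly inside and
$z$ strictly outside. The Taylor polynomials $q_n$ of $r_z$ at the centre of $\Gamma$
converge to $r_z$ uniformly on $\Gamma$. Cauchy's formula
\[
(r_z-q_n)(s)=-\frac1{2\pi i}\oint_\Gamma(r_z-q_n)(\omega)\,r_\omega(s)\,d\omega,
\quad s\in J,
\]
has the form \eqref{mu:eq}. By \eqref{err:eq}, for $\a\ge1$,
\[
|\CE_\a(a;r_z)|\le|\CE_\a(a;q_n)|+C_\Gamma\max_\Gamma|r_z-q_n|,
\]
where $C_\Gamma$ is independent of $\a$, $a$ and $n$. Let $\a\to\infty$, using Lemma
\ref{poly:lem}, and then let $n\to\infty$. This proves \eqref{single:eq}.

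\underline{Step 3. Completion of the proof.}
Let us check that $f$ has the form \eqref{mu:eq}. Using a finite smooth partition of
unity on $J$, we may assume that $f\in\plainC2(\R\setminus\{x_0\})$ is supported in
$[x_0-R,x_0+R]$ and satisfies \eqref{f:eq} for all $x\ne x_0$. (For a piece whose
support does not meet $X$, take any $x_0$ outside the support.) Choose
$\zeta\in\plainC\infty_0(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and put, as in \cite{S17},
\[
\tilde f(x+iy)=\bigl(f(x)+iyf'(x)\bigr)\,\zeta\Bigl(\frac y{x-x_0}\Bigr)
\ \text{ for } x\ne x_0,\qquad \tilde f(x_0+iy)=0 .
\]
This is a compactly supported extension of $f$. It belongs to
$\plainC1(\mathbb C\setminus\{x_0\})$, and $|\tilde f(z)|\lesssim|z-x_0|^\g$. The
derivative $\bar\p\tilde f=\frac12(\p_x+i\p_y)\tilde f$ vanishes outside the set
$|y|\le|x-x_0|\le R$, and
\[
|\bar\p\tilde f(x+iy)|\lesssim|y|\,|x-x_0|^{\g-2}.
\]
Indeed, $2\bar\p(f+iyf')=iyf''$, while the term containing $\zeta'$ is
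$O(|x-x_0|^{\g-1})$ and vanishes unless $|x-x_0|\le2|y|$. Let
$d\mu=\pi^{-1}\bar\p\tilde f\,dx\,dy$. This is a finite measure on
$\mathbb C\setminus\R$. Since $\d(x+iy)\ge|y|$ and $\s<\min\{\g,1\}$,
\[
\|\mu\|_\s\lesssim\int_0^Ru^{\g-2}\int_0^uy^{-\s}\,dy\,du
=\frac{R^{\g-\s}}{(1-\s)(\g-\s)}<\infty .
\]
Apply the Cauchy-Pompeiu formula to $\tilde f$ in the domain $|z-x_0|>\eps$, at a fixed
point $s\in\R$. As $\eps\to0$ the boundary term is $O(\eps^\g)$, and we get
$f(s)=\int r_z(s)\,d\mu(z)$. This includes $s=x_0$, where both sides are zero.

Thus $f$ has the form \eqref{mu:eq}. By Step 1, $D_\a(f)$ is trace class, and the
integral $\CA_d(a,\be;f)$ converges absolutely and is bounded in $\be$. Finally, take any
sequences $\a_n\to\infty$ and $a_n\in\GA$. By \eqref{err:eq}, \eqref{single:eq} and
dominated convergence,
\[
\CE_{\a_n}(a_n;f)=\int\CE_{\a_n}(a_n;r_z)\,d\mu(z)\to0,\quad n\to\infty .
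\]
This proves \eqref{main:eq}, together with its uniformity in $a\in\GA$.
\qed

\end{document}
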